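\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\vec p}
\newcommand{\Dp}{\Delta_{\vec p}}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical anisotropic equations]{Sharp decay and the exact vanishing threshold for critical anisotropic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal decay of finite energy solutions of
$-\sum_i\partial_i(|\partial_iu|^{p_i-2}\partial_iu)=f(x,u)$ in $\R^n$, where $f$ has critical Sobolev growth, for all exponents $p_i>1$ with $\sum_i1/p_i>1$. It is governed by the root $q>1$ of $\sum_i(q/p_i-1)_+=q-1$. Solutions have bounded support in the directions where $p_i>q$, and decay faster than exponentially in those where $p_i=q$. In the other directions they decay like a power, with a logarithmic correction if some exponent equals $q$. We prove matching lower bounds when $f\ge0$. This improves the decay rates and the vanishing threshold obtained by V\'etois.
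\end{abstract}

\maketitle

\section{Introduction and main results}

Consider $n\ge2$ exponents $1<p_1\le\dots\le p_n$ with $\sum_i1/p_i>1$, and put
\[
\p:=(p_1,\dots,p_n),\qquad p^*:=\frac{n}{\sum_i1/p_i-1},\qquad p_*:=\frac{n-1}{\sum_i1/p_i-1}.
\]
Our subject is the behavior at infinity of the weak solutions of
\begin{equation}\label{eq}
-\Dp u:=-\sum_{i=1}^n\partial_i\big(|\partial_iu|^{p_i-2}\partial_iu\big)=f(x,u)\quad\text{in }\R^n,\qquad u\in D^{1,\p}(\R^n).
\end{equation}
The space $D^{1,\p}(\R^n)$ is obtained by completing $C_c^\infty(\R^n)$ in the norm $\sum_i\|\partial_iu\|_{p_i}$, and the Carath\'eodory function $f$ satisfies
\begin{equation}\label{growth}
|f(x,s)|\le\Lambda|s|^{p^*-1}.
\end{equation}
The model case $f=|u|^{p^*-2}u$ is, up to scaling, the Euler--Lagrange equation of the inequality of Troisi~\cite{Tro},
\begin{equation}\label{troisi}
\|u\|_{p^*}^n\le C\prod_{i=1}^n\|\partial_iu\|_{p_i}.
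\end{equation}

\medskip
The closest earlier work, and to our knowledge the best available for unequal exponents, is that of V\'etois~\cite{Vet}. It concerns bounds of the form
\begin{equation}\label{old}
|u(x)|\le C\Big(1+\sum_{i}|x_i|^{\frac{p_i}{r-p_i}}\Big)^{-1}.
\end{equation}
For $p_n<p_*$, V\'etois obtains \eqref{old} with $r=p_*$, which is the rate found by C\^irstea--V\'etois~\cite{CirVet} for fundamental solutions. For $p_n=p_*$, he obtains it for every $r>p_*$. For $p_*<p_n<p^*$, he produces a number $q_0\in[p_*,p_n)$ such that the support of $u$ is bounded in the directions with $p_i>q_0$, and such that \eqref{old}, summed over the other directions, holds for every $r>q_0$. He also gives corresponding bounds on $\nabla u$.

Sharp estimates are known for the $p$-Laplacian~\cite{Vet3}. Recent papers on critical anisotropic equations such as \cite{ACG,Le} deal with Finsler operators, which have a single exponent. For direction-dependent propagation in parabolic equations with several exponents, see D\"uzg\"un--Mosconi--Vespri~\cite{DMV} and Feo--V\'azquez--Volzone~\cite{FVV1,FVV2}.

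\medskip
We show that the relevant exponent is in general smaller than $p_*$. Let $q>1$ be defined by
\begin{equation}\label{defq}
\sum_{i=1}^n\Big(\frac q{p_i}-1\Big)_+=q-1.
\end{equation}
The left-hand side minus the right-hand side is convex in $q$, zero at $1$, negative just to the right of $1$, and nonnegative at $p_*$. It is zero at $p_*$ exactly when $p_n\le p_*$. Hence $q$ exists and is unique, and
\[
q=p_*\ \text{ if }p_n\le p_*,\qquad q<p_*\ \text{ if }p_n>p_*.
\]
We set
\[
m:=\#\{i:p_i<q\},\qquad d:=\#\{i:p_i\le q\},\qquad\kappa:=\frac{d-m}{d-1}.
\]
Since $p_1>1$, \eqref{defq} forces $m\ge2$. Thus $0\le\kappa<1$, and $\kappa=0$ unless some $p_i$ equals $q$. For $0<t\le1/2$, let $\ell(t):=\log_2(1/t)$ and
\[
\B(t):=\prod_{i=1}^n[-\rho_i(t),\rho_i(t)],\qquad
\rho_i(t):=\begin{cases}t^{1-q/p_i}\,\ell(t)^{-\kappa/p_i}&\text{if }p_i<q,\\ \ell(t)^{(1-\kappa)/q}&\text{if }p_i=q,\\ 1&\text{if }p_i>q.\end{cases}
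\]
The corresponding profiles are, for $a>0$,
\[
U_a(x):=\bigg(1+\sum_{p_i<q}\Big(|x_i|^{p_i}\ln^\kappa(2+|x_i|)\Big)^{\frac1{q-p_i}}+\sum_{p_i=q}\exp\Big(a|x_i|^{\frac q{1-\kappa}}\Big)\bigg)^{-1}.
\]
All inclusions and pointwise inequalities in this paper are meant up to null sets. Our upper bound requires no restriction on $p_n$.

\begin{theorem}\label{Th1}
Let $u$ solve \eqref{eq}, with $f$ satisfying \eqref{growth}. Then $u$ is bounded, and there are constants $c,C>0$, depending on $\p$, $\Lambda$ and $u$, such that
\begin{equation}\label{upper}
\{|u|>t\}\subset C\B(t)\quad\text{for all }t\in(0,1/2],
\end{equation}
and the following assertions hold.
\begin{enumerate}
\item[(i)] $u(x)=0$ whenever $|x_i|>C$ for some $i$ with $p_i>q$.
\item[(ii)] $|u|\le CU_c$ in $\R^n$.
\end{enumerate}
\end{theorem}

The next result shows that the threshold $q$, the powers and the logarithms are all optimal.

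\begin{theorem}\label{Th2}
Suppose in addition that $u\not\equiv0$ and $f(x,u)\ge0$. Then there are $x^0\in\R^n$ and $c,C>0$ such that
\begin{equation}\label{lower}
x^0+c\B(t)\subset\{u>t\}\quad\text{for all small }t>0.
\end{equation}
Moreover, $u(x)\ge cU_C(x)$ whenever $|x_i-x_i^0|\le c$ for all $i$ with $p_i>q$.
\end{theorem}

When $p_n<p_*$, Theorem~\ref{Th1} gives back the bound of~\cite{Vet}, and Theorem~\ref{Th2} proves that it is sharp. When $p_n=p_*$, we reach the endpoint $r=p_*$ and gain a logarithm, and we replace polynomial decay by superexponential decay in the directions with $p_i=p_*$. When $p_*<p_n<p^*$, we replace $q_0$ by $q<p_*\le q_0$ in both the vanishing and the decay statements, endpoint included. The range $p_n\ge p^*$ is outside the theorems of~\cite{Vet}.

The arguments of~\cite{Vet} use Lieberman's gradient estimate~\cite{Lie}, whose proof has since been questioned by Bousquet--Brasco~\cite[Remark~1.4]{BouBra}. We do not use that estimate, nor even the continuity of $u$. For the same reason, we assert our bound on $\nabla u$ only in averaged form; see Remark~\ref{RemGrad}.

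\medskip
Section~\ref{SecExt} applies the theorems to the extremals of \eqref{troisi}, and Section~\ref{SecPre} collects the basic tools. The first main idea is that the supremum of $|u|$ over $x_{m+1},\dots,x_n$ is a subsolution in $\R^m$, where the analogue of $p_*$ is $q$. In Section~\ref{SecVan}, this yields the vanishing result, and all of \eqref{upper} if $\kappa=0$. Section~\ref{SecLow} turns upper bounds into lower bounds. The second main idea, needed for $\kappa>0$, is to compare $u$ with a whole family of $m$-dimensional potentials and to integrate over the family. This is done in Section~\ref{SecDis}, and it controls the energy in the directions with $p_i=q$ across all levels at once. Section~\ref{SecDec} concludes by an induction on scales. The lemma on suprema is proved in Appendix~\ref{App}.

\section{Application to the extremal functions of Troisi's inequality}\label{SecExt}

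Suppose that $p_n<p^*$. By El Hamidi--Rakotoson~\cite{ElHRak} and \cite[Theorem~2.2]{Vet}, the best constant in \eqref{troisi} is attained, and a dilation of each variable turns any extremal into a solution of constant sign of \eqref{eq} with $f=|u|^{p^*-2}u$. From \eqref{defq} and $(d-m)(1-\kappa)=(m-1)\kappa$, one computes
\begin{equation}\label{vol}
V(t):=\prod_{i=1}^n\rho_i(t)=t^{1-q}\ell(t)^{-\kappa},\qquad\rho_i(t)=t^{1-1/p_i}V(t)^{1/p_i}\quad(i\le m).
\end{equation}
Theorems~\ref{Th1} and~\ref{Th2} therefore have the following consequence.

\begin{corollary}
Let $p_n<p^*$ and let $u\not\equiv0$ be an extremal function of \eqref{troisi}. Then, for some $x^0\in\R^n$ and $c,C>0$,
\[
x^0+c\B(t)\subset\{|u|>t\}\subset C\B(t)\quad\text{for all small }t>0.
\]
In particular, the support of $u$ is bounded in the direction $x_i$ if and only if $p_i>q$, and $u\in L^s(\R^n)$ if and only if $s>q-1$.
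\end{corollary}

Here are three examples. In each, $q=4$ and $x':=(x_1,x_2,x_3)$.
\begin{itemize}
\item For $\p=(2,2,2,5)$, the extremals decay like $|x'|^{-1}$, whereas \eqref{old} gives an exponent below $7/8$.
\item For $\p=(2,2,2,21/5,5)$, the support is bounded in $x_4$, although $p_4<p_*=840/197$.
\item For $\p=(2,2,2,4)$, $|u|$ lies between positive multiples of
\[
\big(1+|x'|\ln^{1/6}(2+|x'|)+e^{ax_4^6}\big)^{-1}
\]
for two values of $a>0$.
\end{itemize}

Solutions as in Theorem~\ref{Th2} also exist when $p_n\ge p^*$. Indeed, for $f(x,s)=\Lambda\one_{[-1,1]^n}(x)\min(s_+,1)^{p^*-1}$ with $\Lambda$ large, the energy functional is coercive and has a negative minimum. So Theorem~\ref{Th1} is optimal for every $\p$.

\section{Preliminary results}\label{SecPre}

We work in $\R^N$ for various $N\in\{m,\dots,n\}$, always with the exponents $p_1,\dots,p_N$, and we keep the notation $\Dp$. Put
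\[
S_N:=\sum_{i\le N}\frac1{p_i},\qquad A(\xi):=\big(|\xi_i|^{p_i-2}\xi_i\big)_{i\le N},\qquad e(v):=\sum_{i\le N}|\partial_iv|^{p_i},
\]
and $T_h(s):=\min(s_+/h,1)$. By \eqref{defq},
\begin{equation}\label{SN}
q(S_N-1)=N-1\quad\text{for }m\le N\le d.
\end{equation}
In particular, $S_N>1$ for all $N\ge m$.

Let $\W_N$ be the set of bounded functions $v\ge0$ on $\R^N$ with $e(v)\in L^1_{\rm loc}$. By mollification, its compactly supported elements are admissible test functions. If $\phi$ is such an element, or if $\phi\in D^{1,\p}(\R^N)$, then Troisi's inequality in $\R^N$ gives
\begin{equation}\label{T}
t^N|\{\phi\ge t\}|^{S_N-1}\le C\prod_{i\le N}\Big(\int|\partial_i\phi|^{p_i}\Big)^{1/p_i}\le C\Big(\int e(\phi)\Big)^{S_N}.
\end{equation}

We use two standard facts. First, if $v_1$ and $v_2$ satisfy $-\Dp v\le g$, then so does $\max(v_1,v_2)$. To see this, test with $\varphi T_h(v_1-v_2)$ and $\varphi(1-T_h(v_1-v_2))$, add, and let $h\to0$, as in \cite[Proposition~A.1]{Vet}.

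Second, let $v\in\W_N$ satisfy $-\Dp v\le g$ with $0\le g\in L^\infty$. Assume either that the sets $\{v>t\}$, $t>0$, are bounded, or that $v\in D^{1,\p}$ and $g\in L^1$. Testing with $T_t(v-t)$, as in the theory of equations with $L^1$ data~\cite{BGM}, gives
\begin{equation}\label{level}
\int_{\{t<v\le2t\}}e(v)\le t\int_{\{v>t\}}g.
\end{equation}
If $N=m$, it then follows from \eqref{SN} and \eqref{T} that
\begin{equation}\label{weak}
|\{v>2t\}|\le Ct^{1-q}\Big(\int_{\{v>t\}}g\Big)^\theta,\qquad\theta:=\frac{S_m}{S_m-1}>1.
\end{equation}

To handle solutions and potentials together, we consider the inequality
\begin{equation}\label{sub}
-\Dp v\le\Lambda\big(v^{b-1}+\one_K\big)\quad\text{in }\R^N,
\end{equation}
where $b>q$ and $K$ is a cube centered at $0$. The projections of $K$ are also denoted by $K$. If $u$ is as in Theorem~\ref{Th1}, then $|u|$ satisfies \eqref{sub} with $b=p^*$. The theorems will be deduced from the next two statements.

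\begin{proposition}\label{PrU}
If $0\le v\in D^{1,\p}(\R^n)$ satisfies \eqref{sub} with $b=p^*$, then $\{v>t\}\subset C\B(t)$ for all $t\in(0,1/2]$.
\end{proposition}

\begin{proposition}\label{PrL}
If $0\not\equiv u\in D^{1,\p}(\R^n)$ and $-\Dp u\ge0$, then \eqref{lower} holds.
\end{proposition}

From now on, $c$ and $C$ may depend on $\p$ and on the function under study, including its data $\Lambda$, $b$, $K$. They never depend on the levels or scales $t$, $\lambda$, $r$, $s$.

\begin{lemma}\label{LemBdd}
Let $0\le v\in D^{1,\p}(\R^n)$ satisfy $-\Dp v\le g$, where $g\in L^{p^*/(p^*-1)}$ and $g\le\Lambda(1+v^{p^*-1})$. Then $v$ is bounded.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemBdd}]
For $h\ge1$, let $h_j:=h(2-2^{-j})$ and $Y_j:=\int_{\{v>h_j\}}v^{p^*}$. Testing with $(v-h_j)_+$ gives $\int e((v-h_j)_+)\le2\Lambda Y_j$. On $\{v>h_{j+1}\}$ we have $v\le2^{j+2}(v-h_j)$. Thus \eqref{troisi} yields $Y_{j+1}\le C2^{jp^*}Y_j^{S_n/(S_n-1)}$. If $h$ is large, then $Y_0$ is small, so $Y_j\to0$ and $v\le2h$.
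\end{proof}

The scalings of the operator lead to the boxes
\[
Q_N(t,\lambda):=\big\{x\in\R^N:|x_i|\le t(\lambda/t)^{q/p_i}\text{ for all }i\big\},\qquad t,\lambda>0.
\]
Their volume is $2^Nt^N(\lambda/t)^{qS_N}$. In particular,
\begin{equation}\label{volQ}
|Q_N(t,\lambda)|=2^Nt^{1-q}\lambda^{N-1+q}\quad\text{for }m\le N\le d.
\end{equation}
The following is De Giorgi's lemma in these boxes. For this intrinsic geometry, see DiBenedetto--Gianazza--Vespri~\cite{DGV}.

\begin{lemma}\label{LemDG}
For each $M\ge1$ there are $C_M,\nu_M>0$ with the following property. Let $Q=Q_N(t,\lambda)$, and let $v\in\W_N$ satisfy $v\le Mt$ and $-\Dp v\le t^{q-1}\lambda^{-q}$ inside $x^0+2Q$. Then:
\begin{enumerate}
\item[(i)] $\int_{x^0+Q}e(v)\le C_M(t/\lambda)^q|Q|$;
\item[(ii)] if $|\{v>t/2\}\cap(x^0+2Q)|\le\nu_M|Q|$, then $v\le t$ in $x^0+Q$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemDG}]
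Dividing $v$ by $t$ and mapping $x^0+Q$ onto $[-1,1]^N$ reduces the lemma to $t=\lambda=1$ and $x^0=0$. Let $0\le\eta\le1$ be a cutoff function in $2Q$, let $h\ge0$, and test with $\phi:=\eta^{p_N}(v-h)_+$. Young's inequality and the bound $v\le M$ give
\[
\int e(\phi)\le C_M(1+\|\nabla\eta\|_\infty)^{p_N}|\{v>h\}\cap\supp\eta|.
\]
With $h=0$, this is (i). For (ii), let $Y_j:=|\{v>1-2^{-j-1}\}\cap(1+2^{-j})Q|$. The last inequality and \eqref{T} give $Y_{j+1}\le C_M^{j+1}Y_j^{S_N/(S_N-1)}$. Hence $Y_j\to0$ if $Y_0$ is small.
\end{proof}

\begin{lemma}\label{LemHalf}
Let $v\in\W_N$ satisfy \eqref{sub}, and let $Q=Q_N(t,\lambda)$ with
\begin{equation}\label{small}
\Lambda(2t)^{b-1}\le t^{q-1}\lambda^{-q}.
\end{equation}
Suppose that a half-space $\{\pm x_i>r\}$ misses $K$, that $v\le2t$ in it, and that
\begin{equation}\label{density}
|\{v>t/2\}\cap(x^0+2Q)|\le\nu_2|Q|
\end{equation}
for every translate $x^0+2Q$ contained in it. Then
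\[
v\le t\quad\text{in }\{\pm x_i>r+2t(\lambda/t)^{q/p_i}\}.
\]
In particular, if all the sets $\{v>t\}$, $t>0$, have finite measure, then they are bounded.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemHalf}]
The first assertion follows from Lemma~\ref{LemDG}(ii). For the second, suppose that $\{v>2t\}$ is bounded, which is true for large $t$. Choose $\lambda$ satisfying \eqref{small}. The other hypotheses then hold for large $r$, so $\{v>t\}$ is bounded.
\end{proof}

The last lemma of this section lowers the dimension. It is proved in Appendix~\ref{App}.

\begin{lemma}\label{LemSup}
Let $v\in\W_n$ satisfy \eqref{sub}, and let $m\le N\le n$. Then
\[
v^{(N)}(x):=\esssup_{z\in\R^{n-N}}v(x,z),\qquad x\in\R^N,
\]
belongs to $\W_N$ and satisfies \eqref{sub} in $\R^N$, with the same $\Lambda$ and $b$.
\end{lemma}

\section{The vanishing result}\label{SecVan}

Let $R_i(t)$ be the essential supremum of $|x_i|$ on $\{v>t\}\cup K$. The following result contains the vanishing statement. When $d=m$, it is Proposition~\ref{PrU}.

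\begin{proposition}\label{PrRough}
Let $v$ be as in Proposition~\ref{PrU}. Then, for $0<t\le1/2$,
\begin{equation}\label{rough}
R_i(t)\le\begin{cases}Ct^{1-q/p_i}&\text{if }p_i<q,\\ C\ell(t)&\text{if }p_i=q,\\ C&\text{if }p_i>q.\end{cases}
\end{equation}
\end{proposition}

We first reduce this to a measure estimate in $\R^m$.

\begin{lemma}\label{LemChain}
Let $v\in\W_n$ satisfy \eqref{sub} for some $b>q$. Suppose that, for all $t>0$, $|\{v>t\}|<\infty$ and
\begin{equation}\label{mu}
\mu(t):=|\{v^{(m)}>t\}|\le Ct^{1-q}.
\end{equation}
Then \eqref{rough} holds.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemChain}]
The $R_i(t)$ are finite by Lemma~\ref{LemHalf}. For $Q=Q_n(t,\lambda)$ and any $x^0$, \eqref{volQ} gives
\[
\frac{|\{v>t/2\}\cap(x^0+2Q)|}{|Q|}\le\frac{2^{n-m}\mu(t/2)}{|Q_m(t,\lambda)|}\le C\lambda^{1-m-q}.
\]
Fix $\lambda$ so large that \eqref{density} holds. Since $b>q$, \eqref{small} holds for small $t$. Lemma~\ref{LemHalf} then gives $R_i(t)\le R_i(2t)+Ct^{1-q/p_i}$, and we sum over dyadic levels.
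\end{proof}

\begin{proof}[Proof of Proposition~\ref{PrRough}]
By Lemmas~\ref{LemBdd} and~\ref{LemHalf}, $v\in\W_n$ and the $R_i(t)$ are finite. It suffices to prove \eqref{mu}.

Fix a small $\varepsilon>0$ and define $\lambda$ by $(\lambda/t)^q=\varepsilon t^{-p^*}$. Then \eqref{small} holds, and $|Q_n(t,\lambda)|=2^n\varepsilon^{S_n}t^{-p^*}$. Since $v\in L^{p^*}$, we have $t^{p^*}|\{v>t\}|\to0$ as $t\to0$. So \eqref{density} holds for small $t$, and
\[
R_i(t)\le R_i(2t)+2\varepsilon^{1/p_i}t^{1-p^*/p_i}.
\]
For $i\le m$ we have $p_i<p^*$. As $\varepsilon$ is arbitrary, summation gives $R_i(t)=o(t^{1-p^*/p_i})$. Multiplying these bounds and using \eqref{SN}, we find
\begin{equation}\label{littleo}
t^{\beta+p^*-1}\mu(t)\to0\quad\text{as }t\to0,\qquad\beta:=(S_m-1)(p^*-q)>0.
\end{equation}

Now let $F(t):=\Lambda|K|+\Lambda\int_{\{v^{(m)}>t\}}(v^{(m)})^{p^*-1}$, with measures taken in $\R^m$. We have
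\[
F(t)\le F(2t)+Ct^{p^*-1}\mu(t),\qquad\mu(t)\le Ct^{1-q}F(t/2)^\theta,
\]
where the second inequality comes from Lemma~\ref{LemSup} and \eqref{weak}. Put $a_j:=2^{-\beta j}F(2^{-j})$. The first inequality and \eqref{littleo} give $a_j\le2^{-\beta}a_{j-1}+o(1)$, so $a_j\to0$. Since $\beta+p^*-q=\beta\theta$, the two inequalities together give $a_j\le2^{-\beta}a_{j-1}+Ca_{j+1}^\theta$. Therefore $\bar a_j:=\sup_{l\ge j}a_l$ satisfies
\[
\bar a_j\le2^{-\beta}\bar a_{j-1}\big(1+C\bar a_{j-1}^{\,\theta-1}\big).
\]
As $\bar a_j\to0$, this forces geometric decay. Hence $\prod_j(1+C\bar a_j^{\,\theta-1})$ converges, and $\bar a_j\le C2^{-\beta j}$. Thus $F$ is bounded, and \eqref{mu} follows.
\end{proof}

\section{The lower bounds}\label{SecLow}

Let $0\le g\in L^1\cap L^\infty(\R^n)$. Minimizing a strictly convex functional gives a unique $W\in D^{1,\p}(\R^n)$ with $-\Dp W=g$, which we call the potential of $g$. By the strict monotonicity of $A$, it is nonnegative and increases with $g$. It is bounded by Lemma~\ref{LemBdd}.

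Call a function \emph{monotone} if it is even in each $x_i$ and nonincreasing in each $|x_i|$. If $g$ is monotone, then so is $W$, by Aleksandrov's reflection argument. Indeed, $W$ is even by uniqueness. If $\sigma$ is the reflection in $\{x_i=a\}$ with $a>0$, then $g\circ\sigma\le g$ in $\{x_i<a\}$. Testing with $(W\circ\sigma-W)_+\one_{\{x_i<a\}}$ gives $W\circ\sigma\le W$ there. Hence $\partial_iW\le0$ in $\{x_i>0\}$. We always use the representative
\begin{equation}\label{rep}
W(x)=\esssup\{W(x'):|x_i'|>|x_i|\text{ for all }i\},
\end{equation}
which is monotone everywhere.

\begin{lemma}\label{LemLow}
If Proposition~\ref{PrU} holds for a given $\p$, then so does Proposition~\ref{PrL}. In particular, both hold when $d=m$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemLow}]
Let $W$ be the potential of $\one_K$, where $K=[-1,1]^n$. By hypothesis, $\{W>t\}\subset C_1\B(t)$ for some $C_1\ge1$.

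\emph{Step 1: the volume of $\{W>t\}$.} For small $t$, let
\[
Z:=\{x\in\R^n:|x_i|\le2C_1\rho_i(t)\text{ for }i\le m\},\qquad\mu_l:=|Z\cap\{W>2^{-l}t\}|.
\]
The upper bound in the directions $i>m$ gives $\mu_l\le C(1+l)^nV(t)$. By \eqref{level} and H\"older's inequality, for every $i\le n$,
\[
\int_{Z\cap\{W\le t\}}|\partial_iW|^{p_i-1}\le C\sum_{l\ge1}(2^{-l}t)^{1-1/p_i}\mu_l^{1/p_i}<\infty.
\]
Thus $A(\nabla W)$ is integrable on $Z$. By cutting off in the remaining variables, we may therefore test the equation with a Lipschitz function $\chi(x_1,\dots,x_m)$ supported in $Z$. Choose $\chi=1$ on $\frac12Z$, with $|\partial_i\chi|\le1/\rho_i(t)$. The set $\frac12Z$ contains $K$ and $\{W>t\}$. Using \eqref{vol}, we get
\[
|K|\le C\sum_{i\le m}\sum_{l\ge1}2^{-l(1-1/p_i)}\big(\mu_l/V(t)\big)^{1/p_i}.
\]
For some $l_0$ independent of $t$, the terms with $l>l_0$ contribute at most $|K|/2$. Since $\mu_l$ increases with $l$, it follows that $\mu_{l_0}\ge cV(t)$. Hence $|\{W>t\}|\ge cV(t)$ for all small $t$.

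\emph{Step 2: the shape of $\{W>t\}$.} The part of $C_1\B(t)$ where $|x_i|\le\delta\rho_i(t)$ for some $i$ has measure at most $C\delta V(t)$. For a small fixed $\delta$, the set $\{W>t\}$ thus contains a point with $|x_i|>\delta\rho_i(t)$ for all $i$. By monotonicity, it contains $\delta\B(t)$.

\emph{Step 3: comparison.} Let $u$ be as in Proposition~\ref{PrL}. Testing with its negative part shows that $u\ge0$. Fix $t_1>0$ with $|\{u>2t_1\}|>0$. The function $v:=(2t_1-u)_+$ satisfies $-\Dp v\le0$. As $\lambda\to0$, the normalized indicator functions of $2Q_n(t_1,\lambda)$ form an approximate identity. Hence $\{v>0\}$ has arbitrarily small relative measure in some translate of one of these boxes. Lemma~\ref{LemDG}(ii) then shows that $u\ge t_1$ near some point $x^0$.

For small $\varepsilon$, the function $W_\varepsilon(x):=\varepsilon W((x-x^0)/\varepsilon)$ is at most $u$ on $x^0+\varepsilon K$, which is the support of $\Dp W_\varepsilon$. Testing with $(W_\varepsilon-u)_+$ gives $W_\varepsilon\le u$ in $\R^n$. Step~2 now yields \eqref{lower}.
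\end{proof}

\section{The dissipation inequality}\label{SecDis}

In this section and in Lemmas~\ref{LemY} and~\ref{LemX}, $x$ denotes a point of $\R^m$, and $y$ denotes variables whose exponent is $q$. For $t\ge0$, define
\[
\omega(x,t):=\max\Big(t,\ \max_{i\le m}t^{1-p_i/q}|x_i|^{p_i/q}\Big).
\]
The set $\{\omega(\cdot,t)\le\lambda\}$ equals $Q_m(t,\lambda)$ if $0<t\le\lambda$, and it is empty if $t>\lambda$. The function $\omega$ is subadditive in $x$ and homogeneous of degree one in $(x,t)$. With $\vartheta:=1-p_m/q>0$, we have
\begin{equation}\label{omega}
a^\vartheta\omega(x,t)\le\omega(x,at)\le a\,\omega(x,t)\quad\text{for }a\ge1.
\end{equation}
Almost everywhere on $\{\partial_i\omega\ne0\}$, we have $|x_i|=t(\omega/t)^{q/p_i}$ and $|\partial_i\omega|\le\omega/|x_i|$. So, if $\psi$ is Lipschitz and $\psi'$ has compact support in $(0,\infty)$, then
\begin{equation}\label{cutoff}
\big|\partial_i\big[\psi(\omega(x,t)/\lambda)\big]\big|\le C_\psi t^{-1}(t/\lambda)^{q/p_i}.
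\end{equation}

We need a family of supersolutions in $\R^m$ with Lipschitz dependence on its parameter. We obtain this dependence from the comparison principle, by choosing the right-hand side suitably. Put $H(x):=1+\sum_{i\le m}|x_i|^{p_i/(q-p_i)}$.

\begin{lemma}\label{LemGamma}
There are exponents $q<b_1\le b_2<p^*$ and a function $\Gamma\in\W_m$ with $c/H\le\Gamma\le C/H$ such that the functions $\Gamma_\lambda(x):=\lambda\Gamma(x/\lambda)$, $\lambda>0$, satisfy
\begin{gather}
c\lambda\le\omega(x,\Gamma_\lambda(x))\le C\lambda,\label{G1}\\
\lambda'/\lambda\le\Gamma_{\lambda'}(x)/\Gamma_\lambda(x)\le(\lambda'/\lambda)^C\quad\text{for }\lambda\le\lambda',\label{G2}\\
c\lambda^{-b_2}\Gamma_\lambda^{b_2-1}\le-\Dp\Gamma_\lambda\le C\lambda^{-b_1}\Gamma_\lambda^{b_1-1}.\label{G3}
\end{gather}
Here \eqref{G1} and \eqref{G2} hold at every point.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemGamma}]
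For $\tilde q\in(p_m,q)$, let
\[
g(x):=\Big(1+\sum_{i\le m}|x_i|^{p_i/(\tilde q-p_i)}\Big)^{1-\tilde q}.
\]
The numbers $(\tilde q-1)(q-p_i)/(\tilde q-p_i)$ exceed $q-1$, and they tend to $q-1$ as $\tilde q\to q$. We can thus fix $\tilde q$ so that $cH^{1-b_2}\le g\le CH^{1-b_1}$ with $q<b_1\le b_2<p^*$. Since $|\{H<a\}|\le Ca^{q-1}$, the function $g$ is integrable. Let $\Gamma$ be its potential in $\R^m$.

For the tuple $(p_1,\dots,p_m)$, the root of \eqref{defq} is still $q$, and all exponents are below it. Lemma~\ref{LemLow}, applied to this tuple, gives $\Gamma\ge c/H$. Hence $g\le C\Gamma^{b_1-1}$. Now \eqref{weak} and Lemma~\ref{LemChain}, for the same tuple, give $\Gamma\le C/H$. This proves \eqref{G3} by scaling. It also proves \eqref{G1}, because $c\le\omega(x,1/H(x))\le1$.

For $a\ge1$, the function $a\Gamma\big((a^{(\tilde q-p_i)/p_i}x_i)_i\big)$ is the potential of
\[
\Big(a^{-1}+\sum_{i\le m}|x_i|^{p_i/(\tilde q-p_i)}\Big)^{1-\tilde q}\ge g,
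\]
so it is at least $\Gamma$. As $\Gamma$ is monotone, we get
\[
\Gamma(a^\delta x)\le\Gamma(x)\le a\Gamma(a^\delta x),\qquad\delta:=(\tilde q-p_m)/p_m.
\]
By \eqref{rep}, this holds at every point, and \eqref{G2} follows.
\end{proof}

The next inequality is modeled on Kruzhkov's entropy inequalities~\cite{Kru}, with the $\Gamma_\lambda$ playing the part of the constants. Its left-hand side involves arbitrarily many dyadic levels of $w$, whereas \eqref{level} controls only one. We write $e_y(w):=\sum_{m<i\le N}|\partial_iw|^q$.

\begin{lemma}\label{LemDis}
Let $m<N\le d$. For each $M\ge1$ there is $M'\ge1$ with the following property. Let $w\in\W_N$ have compact support and satisfy $-\Dp w\le g$, with $0\le g\in L^\infty$. Let $\zeta\ge0$ be Lipschitz. Then, for all $\lambda>0$,
\begin{multline*}
\int_{\{\lambda/M\le\omega(x,w)\le M\lambda\}}\zeta\,\frac{e_y(w)}w\\
\le M'\sup_{\lambda/M'\le\lambda'\le M'\lambda}\int_{\{w>0\}}\Big(\zeta g+\big|(A(\nabla w)-A(\nabla\Gamma_{\lambda'}))\cdot\nabla\zeta\big|\Big).
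\end{multline*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemDis}]
Call the last integral $\mathcal F(\lambda')$. Regard $\Gamma_{\lambda'}$ as a supersolution in $\R^N$ that is independent of $y$. Test the difference of the two inequalities with $\zeta T_h(w-\Gamma_{\lambda'})$. The monotonicity of $A$ gives
\[
(A(\nabla w)-A(\nabla\Gamma_{\lambda'}))\cdot\nabla(w-\Gamma_{\lambda'})\ge e_y(w),
\]
and therefore
\begin{equation}\label{kru}
\frac1h\int_{\{0<w-\Gamma_{\lambda'}<h\}}\zeta\,e_y(w)\le\mathcal F(\lambda').
\end{equation}

Consider a point where $\lambda/M\le\omega(x,w)\le M\lambda$. There $w>0$, so by \eqref{G2} we have $w=\Gamma_{\lambda^*}(x)$ for a unique $\lambda^*$. By \eqref{G1}, $\lambda^*$ lies in the open interval $I:=(\lambda/(CM),CM\lambda)$. By \eqref{G2}, $0<w-\Gamma_{\lambda'}(x)\le Cw\ln(\lambda^*/\lambda')$ for $\lambda'<\lambda^*$. Thus, at this point,
\[
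\liminf_{h\to0}\frac1h\int_I\one_{\{0<w-\Gamma_{\lambda'}<h\}}\frac{d\lambda'}{\lambda'}\ge\frac1{Cw}.
\]
We integrate \eqref{kru} over $I$ against $d\lambda'/\lambda'$ and apply Fatou's lemma.
\end{proof}

\section{The sharp decay estimates}\label{SecDec}

It remains to prove Proposition~\ref{PrU} when $d>m$. The directions with $p_i>q$ are settled by \eqref{rough}. We therefore replace $v$ by $v^{(d)}$, which is a subsolution in $\R^d$ by Lemma~\ref{LemSup}. We put
\[
\hat v:=v^{(m)},\qquad\alpha:=\frac{1-\kappa}q,\qquad\gamma:=\frac\kappa q.
\]
By \eqref{rough}, for $0<t\le1/2$,
\begin{equation}\label{start}
\{\hat v>t\}\subset\{\omega(\cdot,t)\le C_0\},\qquad\hat v\le C\Gamma,\qquad|\{v>t\}|\le Ct^{1-q}\ell(t)^{d-m}.
\end{equation}
For $X\ge1$ and $s$ a power of $2$, consider the statement
\begin{equation}\tag{$H_{s,X}$}
\{\hat v>t\}\subset\{\omega(\cdot,t)\le X\ell(t)^{-\gamma}\}\quad\text{for all }t\in[2^{-s},1/2].
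\end{equation}
We shall prove it for one $X$ and all $s$. In the next two lemmas, \emph{all constants and all lower thresholds for $s$ are independent of $X$}. The induction closes because the first lemma loses only $X^{1/2}$.

\begin{lemma}\label{LemY}
If $s$ is large and $(H_{s,X})$ holds, then
\[
R_i(2^{2-s})\le CX^{1/2}s^\alpha\quad\text{for }m<i\le d.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemY}]
We derive a differential inequality for the flux through a moving hyperplane, in the spirit of the energy methods of~\cite{ADS}. It suffices to treat the half-spaces $\Omega_r:=\{y_1>r\}$. Set
\[
L:=X^{1/2}s^\alpha,\qquad\tau:=2^{-s},\qquad w:=(v-\tau)_+,\qquad g:=\Lambda(v^{p^*-1}+\one_K).
\]
Then $w$ has compact support and $-\Dp w\le g$. By \eqref{start}, $v^a$ is integrable for every $a>q-1$, so $g\in L^1$. By \eqref{rough}, $v\le C2^{-cr}$ in $\Omega_r$. Hence, for large $s$ and $r\ge s^\alpha$,
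\[
\Omega_r\cap K=\emptyset,\qquad v\le\tfrac12\ \text{ in }\Omega_r,\qquad\int_{\Omega_r}g\le s^{1-d}.
\]
Define $G\in L^1(\R)$ and $F$ by
\[
G(r):=\int_{\{y_1=r\}}|\partial_{y_1}w|^{q-1},\qquad F(r):=\min\Big(G(r)+s^{1-d},\ 1+\int g\Big).
\]
In Steps 1--3, we fix a Lebesgue point $r\ge s^\alpha$ of $G$ and write $F=F(r)$.

\emph{Step 1: energy bounds.} Take either $\zeta=1$, or $\zeta=T_h(y_1-r)$ with $h\to0$. Testing with $\zeta\min(w,t)$ gives
\begin{equation}\label{E1}
\int_{\Omega_r\cap\{w\le t\}}e(w)\le tF\quad\text{for all }t>0.
\end{equation}
For both choices, $A(\nabla\Gamma_{\lambda'})\cdot\nabla\zeta=0$. Put
\[
D(t,\lambda):=\frac1t\int_{\Omega_r\cap\{t/2<w\le2t,\ \lambda/4\le\omega(x,t)\le4\lambda\}}e_y(w).
\]
By \eqref{omega}, we have $\lambda/8\le\omega(x,w)\le8\lambda$ on the domain of integration. So Lemma~\ref{LemDis} gives
\begin{equation}\label{E2}
\sum_{j\in\mathbb Z}D(2^{-j},\lambda)\le CF\quad\text{for all }\lambda>0.
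\end{equation}

\emph{Step 2: measure bounds.} Let $\phi:=\min((w-t/2)_+,t/2)$. For a.e.\ fixed $y$, \eqref{T} in $\R^m$ gives
\begin{align*}
|\{w(\cdot,y)>t\}\cap Q_m(t,\lambda)|&\le|\{w(\cdot,y)>t\}|^{1-1/S_m}|Q_m(t,\lambda)|^{1/S_m}\\
&\le C(\lambda/t)^q\int_{\R^m}e(\phi)\,dx.
\end{align*}
Integrating in $y$ and using \eqref{E1}, we obtain
\begin{equation}\label{M1}
|\Omega_r\cap\{w>t,\ \omega(x,t)\le\lambda\}|\le Ct^{1-q}\lambda^qF.
\end{equation}

Now let
\[
E(t,\lambda):=\Omega_r\cap\{t<w\le2t,\ \lambda<\omega(x,w)\le2\lambda\}.
\]
Choose a cutoff function $\psi$ equal to $1$ on $[1/2,2]$ and supported in $[1/4,4]$. The function $\Phi:=\psi(\omega(x,t)/\lambda)\phi$ equals $t/2$ on $E(t,\lambda)$. By \eqref{cutoff}, \eqref{E1}, and \eqref{M1} applied with $(t/2,4\lambda)$,
\[
\int_{\Omega_r}e(\Phi)\le CtF,\qquad\int_{\Omega_r}e_y(\Phi)\le tD(t,\lambda).
\]
Extend $\Phi|_{\Omega_r}$ by even reflection and use the product form of \eqref{T}. This gives
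\[
t^d|E(t,\lambda)|^{(d-1)/q}\le C(tF)^{S_m}(tD(t,\lambda))^{(d-m)/q}.
\]
By \eqref{SN}, this reads
\begin{equation}\label{M2}
t^{q-1}|E(t,\lambda)|\le CF^{1-\kappa+q/(d-1)}D(t,\lambda)^\kappa.
\end{equation}

\emph{Step 3: summation.} Let $J\in\{1,2,4,\dots,s\}$. Write $\sum_t$ for the sum over $t=2^{-j}$ with $J<j\le2J$, and put $\varepsilon:=1/(2d-2)$. We estimate first by \eqref{M1}, and then by \eqref{M2}, \eqref{E2} and H\"older's inequality:
\begin{align*}
\sum_tt^{q-1}|E(t,\lambda)|&\le CF\min\big(J\lambda^q,\ J^{1-\kappa}F^{q/(d-1)}\big)\\
&\le CF^{1+q\varepsilon}J^{q\alpha}(J^\gamma\lambda)^{q/2}.
\end{align*}
In the second line, the minimum was bounded by the geometric mean. H\"older's inequality and \eqref{E2} now give
\begin{align}
\sum_t\int_{E(t,\lambda)}|\partial_{y_1}w|^{q-1}&\le\Big(\sum_tD(t,\lambda)\Big)^{1-1/q}\Big(\sum_tt^{q-1}|E(t,\lambda)|\Big)^{1/q}\notag\\
&\le CF^{1+\varepsilon}J^\alpha(J^\gamma\lambda)^{1/2}.\label{block}
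\end{align}

On these sets, $\tau<v\le\min(1/2,2^{1-J})$, so $\ell(v)\ge J/2$. Thus $(H_{s,X})$ gives $\lambda<\omega(x,v)\le X(J/2)^{-\gamma}$ there. Only values $\lambda\le2XJ^{-\gamma}$ can therefore contribute. We sum \eqref{block} over such $\lambda\in2^{\mathbb Z}$, and then over $J$. This bounds the integral of $|\partial_{y_1}w|^{q-1}$ over $\Omega_r\cap\{w>\tau^2\}$ by $CLF^{1+\varepsilon}$.

By \eqref{E1} and \eqref{start}, the integral over $\Omega_r\cap\{0<w\le\tau^2\}$ is at most
\[
C(\tau^2F)^{1-1/q}(\tau^{1-q}s^{d-m})^{1/q}\le CF^{1+\varepsilon},
\]
because $\tau=2^{-s}$ and $F\ge s^{1-d}$. We have proved that
\begin{equation}\label{ODE}
I(r):=\int_r^\infty G\le CLF(r)^{1+\varepsilon}\quad\text{for a.e. }r\ge s^\alpha.
\end{equation}

\emph{Step 4: conclusion.} Since $F\le C$, \eqref{ODE} gives $I(s^\alpha)\le CL$. Suppose that $G>s^{1-d}$ a.e.\ on an interval $(s^\alpha,r_1)$. On this interval, $I>0$ and $F\le-2I'$. So \eqref{ODE} yields
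\[
\frac{d}{dr}(I/L)^{\varepsilon/(1+\varepsilon)}\le-\frac cL,
\]
and hence $r_1\le CL$. Consequently, $G$ has a Lebesgue point $r\in[s^\alpha,CL]$ at which $F(r)\le2s^{1-d}$.

For this $r$ and for $t\ge4\tau$, apply \eqref{T} to the even reflection of $\min(w,t/4)|_{\Omega_r}$. With \eqref{E1}, we get
\[
|\Omega_r\cap\{v>t/2\}|\le Ct^{1-q}F^{(d-1+q)/(d-1)}\le Ct^{1-q}s^{-(d-1+q)}.
\]
By \eqref{volQ}, \eqref{density} holds in $\Omega_r$ with $\lambda=C'/s$, for a suitable constant $C'$. For large $s$, \eqref{small} holds for all $t\le1$. Starting from $v\le1/2$ in $\Omega_r$, we apply Lemma~\ref{LemHalf} with $t=2^{-2},\dots,2^{2-s}$. Each application moves the hyperplane by $2C'/s$. Thus $v\le2^{2-s}$ in $\Omega_{r+2C'}$.
\end{proof}

\begin{lemma}\label{LemX}
There are $X_0$ and $s_0$ such that $(H_{s,X})$ implies $(H_{2s,X})$ whenever $X\ge X_0$ and $s\ge s_0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LemX}]
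Put $\lambda:=Xs^{-\gamma}$. Since $\gamma<1$, it suffices to show that
\begin{equation}\label{goal}
\{\hat v>t'\}\subset\{\omega(\cdot,t')\le\lambda/2\}\quad\text{for }0<t'\le2^{-s}.
\end{equation}
If $\lambda\ge2C_0$, this follows from \eqref{start}. So we may assume that
\[
s^{-\gamma}\le\lambda\le2C_0.
\]
We use a constant $\delta\in(0,1/2)$, whose value is fixed in Step~3. The numbers $X_0$ and $s_0$ depend on $\delta$.

All levels below are at most $t_0:=2^{-s/4}$. For large $s$, any fixed positive power of such a level is smaller than any fixed positive multiple of a fixed power of $\lambda$. In particular, $t\le\delta\lambda$ and $K\subset Q_m(t,\delta\lambda)$ for $t\le t_0$. By $(H_{s,X})$,
\begin{equation}\label{H4}
\{\hat v>t\}\subset\{\omega(\cdot,t)\le4\lambda\}\quad\text{for }2^{-s}\le t\le t_0.
\end{equation}

We keep a single variable $y$ and set $w:=(v^{(m+1)}-2^{2-s})_+$ on $\R^m\times\R$. By Lemma~\ref{LemSup},
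\[
-\Dp w\le g(x):=\Lambda\big(\hat v(x)^{p^*-1}+\one_K(x)\big).
\]
By Lemma~\ref{LemY}, $w$ vanishes for $|y|>L:=CX^{1/2}s^\alpha\ge1$.

\emph{Step 1: the dissipation below the level $t_0$.} Let $\zeta(x):=\psi(\omega(x,t_0)/\lambda)$, where $0\le\psi\le1$, $\psi=0$ on $[0,8]$, and $\psi=1$ on $[16,\infty)$. We claim that
\begin{equation}\label{restart}
\int_{\{\delta\lambda/2\le\omega(x,w)\le4\lambda\}}\zeta\,\frac{|\partial_yw|^q}w\le C_\delta L\lambda^{m-1}.
\end{equation}
We apply Lemma~\ref{LemDis} with $M=2/\delta$. On $\supp\zeta$, we have $x\notin K$ and $\hat v\le t_0$. So \eqref{mu} gives
\[
\int_{\{w>0\}}\zeta g\le CLt_0^{p^*-q}\le L\lambda^{m-1}.
\]

Cover $\supp\nabla\zeta\cap\{|y|\le L\}$ by at most $CL/\lambda$ translates of $Q:=Q_{m+1}(t_0,\lambda)$ centered in that set. On the doubled boxes, $\omega(x,t_0)\ge6\lambda$ by subadditivity. Hence $w\le\hat v\le t_0$ there, by \eqref{H4}. Likewise, $\Gamma_{\lambda'}\le C_\delta t_0$ there for $\lambda/M'\le\lambda'\le M'\lambda$, by \eqref{omega} and \eqref{G1}. On the same boxes,
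\[
-\Dp w\le\Lambda t_0^{p^*-1},\qquad-\Dp\Gamma_{\lambda'}\le C_\delta\lambda^{-b_1}t_0^{b_1-1}.
\]
For large $s$, both bounds are below $t_0^{q-1}\lambda^{-q}$. By Lemma~\ref{LemDG}(i), \eqref{cutoff} and H\"older's inequality, the integral of $|(A(\nabla w)-A(\nabla\Gamma_{\lambda'}))\cdot\nabla\zeta|$ over each box is at most
\[
C_\delta t_0^{q-1}\lambda^{-q}|Q|\le C_\delta\lambda^m.
\]
This proves \eqref{restart}.

\emph{Step 2: an improvement at one level.} For $t=2^{-j}$ with $s/2\le j\le3s/4$, consider the disjoint sets
\[
Z_t:=\{t/2<w\le t,\ \omega(x,t)>\delta\lambda\}.
\]
On $Z_t$, \eqref{omega} and \eqref{H4} give $\delta\lambda/2\le\omega(x,w)\le4\lambda$. Moreover, $\omega(x,t_0)\ge2^{\vartheta s/4}\delta\lambda$ there, so $\zeta=1$ for large $s$. By \eqref{restart}, one of these levels $t$, which we now fix, satisfies
\[
\int_{Z_t}|\partial_yw|^q\le C_\delta tL\lambda^{m-1}/s.
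\]
For a.e.\ $x$ with $\hat v(x)>2t$, the absolutely continuous function $w(x,\cdot)$ exceeds $t$ somewhere and vanishes outside $[-L,L]$. H\"older's inequality gives
\[
\int_{\{t/2<w(x,\cdot)\le t\}}|\partial_yw|^q\,dy\ge(t/2)^q(2L)^{1-q}.
\]
Since $L^q/s=CX^{-q/2}\lambda^q$, we conclude that
\begin{equation}\label{gain}
|\{\hat v>2t\}\setminus Q_m(t,\delta\lambda)|\le C_\delta t^{1-q}\lambda^{m-1}\frac{L^q}s\le C_\delta X^{-q/2}|Q_m(4t,\delta\lambda)|.
\end{equation}

Let $P:=Q_m(t,3\delta\lambda)$. If $x^0\notin P$, then the box $x^0+2Q_m(4t,\delta\lambda)$ misses $Q_m(t,\delta\lambda)$. Put $M_\delta:=(4/\delta)^{1/\vartheta}$. On that box, \eqref{omega} gives $\omega(x,M_\delta t)>4\lambda$. For large $s$ we have $M_\delta t\le t_0$, so \eqref{H4} shows that, on the box,
\[
\hat v\le M_\delta t,\qquad-\Dp\hat v\le\Lambda(M_\delta t)^{p^*-1}\le(4t)^{q-1}(\delta\lambda)^{-q}.
\]
If $X\ge X_0(\delta)$, then \eqref{gain} allows us to apply Lemma~\ref{LemDG}(ii) at the level $4t$. Therefore
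\begin{equation}\label{onelevel}
\hat v\le4t\quad\text{in }\R^m\setminus P.
\end{equation}

\emph{Step 3: propagation to all lower levels.} On $2P$, we have $\omega(x,4t)\le24\delta\lambda$. By \eqref{G1}, $\Gamma_{\lambda_1}\ge4t$ on $2P$, where $\lambda_1:=C_2\delta\lambda$ and $C_2$ depends only on $\Gamma$. By \eqref{start} and \eqref{G2}, $\hat v\le C(1+\lambda_1^{-C})\Gamma_{\lambda_1}$. Using \eqref{onelevel} and \eqref{G3}, we find that, for large $s$,
\[
-\Dp\hat v\le\Lambda(4t)^{p^*-b_2}\hat v^{b_2-1}\le c\lambda_1^{-b_2}\Gamma_{\lambda_1}^{b_2-1}\le-\Dp\Gamma_{\lambda_1}\quad\text{in }\R^m\setminus P.
\]
For $h>0$, the function $(\hat v-\Gamma_{\lambda_1}-h)_+\one_{\R^m\setminus P}$ has compact support and vanishes on $2P$. Testing with it shows that it is zero. Hence $\hat v\le\Gamma_{\lambda_1}$ outside $P$.

Finally, let $t'\le2^{-s}$ and $\hat v(x)>t'$. If $x\in P$, then $\omega(x,t')\le\omega(x,t)\le3\delta\lambda$. Otherwise, $\omega(x,t')\le\omega(x,\Gamma_{\lambda_1}(x))\le C\lambda_1$. In both cases $\omega(x,t')\le C_3\delta\lambda$, where $C_3\ge3$ depends only on $\Gamma$. The choice $\delta:=1/(2C_3)$ gives \eqref{goal}.
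\end{proof}

\begin{proof}[Proof of Propositions~\ref{PrU} and~\ref{PrL}]
By Proposition~\ref{PrRough} and Lemma~\ref{LemLow}, only Proposition~\ref{PrU} with $d>m$ is left. Take $s_0$ to be a power of $2$, and let $X:=\max(1,X_0,C_0s_0^\gamma)$. Then $(H_{s_0,X})$ holds by \eqref{start}. By Lemma~\ref{LemX}, $(H_{s,X})$ holds for all $s$. For $i\le m$, this says that $|x_i|\le X^{q/p_i}\rho_i(t)$ on $\{v>t\}$. For $m<i\le d$, Lemma~\ref{LemY} gives $R_i(t)\le C\ell(t)^\alpha=C\rho_i(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Lemma~\ref{LemBdd} and Proposition~\ref{PrU}, applied to $|u|$, give the boundedness of $u$ and \eqref{upper}. Letting $t\to0$ gives (i).

For (ii), let $x\in\R^n$ with $u(x)\ne0$, and put $t:=|u(x)|/(2+2\|u\|_\infty)$. Outside a null set, $|x_i|\le C\rho_i(t)$ for all $i$. If $p_i=q$, this gives $\exp(c|x_i|^{q/(1-\kappa)})\le1/t$. If $p_i<q$, it gives first $\ln(2+|x_i|)\le C\ell(t)$, and then $|x_i|^{p_i}\ln^\kappa(2+|x_i|)\le Ct^{p_i-q}$. Hence $t\le CU_c(x)$.
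\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
Proposition~\ref{PrL} gives \eqref{lower}. For $i\le d$, we have $\rho_i(t)\to\infty$ as $t\to0$. After decreasing $c$, we may therefore take $x_i^0=0$ for these $i$.

Let $t:=\varepsilon U_a(x)$. If $a$ is large, then $|x_i|\le c\rho_i(t)$ whenever $p_i=q$. If $p_i<q$, then $t^{q-p_i}\ell(t)^\kappa$ is increasing for small $t$. Keeping only the constant term and the $i$-th term in $U_a$, we get
\[
|x_i|^{p_i}t^{q-p_i}\ell(t)^\kappa\le C\varepsilon^{q-p_i}\ell(\varepsilon)^\kappa.
\]
For small $\varepsilon$, this again means $|x_i|\le c\rho_i(t)$. So, if $|x_i-x_i^0|\le c$ for $i>d$, then $x\in x^0+c\B(t)$, and $u(x)\ge t$.
\end{proof}

\begin{remark}\label{RemGrad}\normalfont
Let $u$ and $C$ be as in \eqref{upper}, let $t$ be small, and put $Q:=Q_n(t,\ell(t)^{-\kappa/q})\subset\B(t)$. If $x\notin(C+2)\B(t)$, then $|u|\le t$ on $x+2Q$. Lemma~\ref{LemDG}(i) gives
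\[
\frac1{|Q|}\int_{x+Q}\sum_{i=1}^n|\partial_iu|^{p_i}\le C't^q\ell(t)^\kappa.
\]
If one grants the interior Lipschitz estimate for bounded solutions with bounded right-hand side that is used in~\cite{Vet}, the same rescaling makes this bound pointwise. We do not prove that estimate here.
\end{remark}

\appendix

\section{Suprema of subsolutions}\label{App}

The passage to the limit below uses the truncation device of Boccardo--Murat~\cite{BocMur}.

\begin{proof}[Proof of Lemma~\ref{LemSup}]
We may assume $N<n$. Let $(z_j)$ enumerate $\{0\}\times\mathbb Q^{n-N}$, and put $w_l:=\max_{j\le l}v(\cdot+z_j)$. These functions increase to a bounded function $w$ with $v\le w\le v^{(N)}$. The function $w$ is invariant under all the translations $z_j$, so it is a.e.\ independent of the last $n-N$ variables. Hence $w=v^{(N)}$.

Let $g:=\Lambda(w^{b-1}+\one_{K\times\R^{n-N}})$, where $K$ is the cube in $\R^N$. Each of the translates of $v$ is a subsolution with right-hand side $g$, and hence $-\Dp w_l\le g$. By Lemma~\ref{LemDG}(i) with $t=1$ and $\lambda$ small, $\partial_iw_l$ is bounded in $L^{p_i}_{\rm loc}$. Thus $w\in\W_n$, and $\partial_iw_l\rightharpoonup\partial_iw$ in $L^{p_i}_{\rm loc}$.

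Fix $0\le\eta\in C_c^\infty(\R^n)$ and $h>0$. Testing with $\eta(h-w+w_l)_+$ gives
\[
\int_{\{w-w_l<h\}}\eta\,A(\nabla w_l)\cdot\nabla(w_l-w)\le C_\eta h.
\]
The same integral with $A(\nabla w)$ in place of $A(\nabla w_l)$ tends to $0$, by weak convergence and because $\one_{\{w-w_l<h\}}\to1$ a.e. Therefore
\[
\limsup_{l\to\infty}\int_{\{w-w_l<h\}}\eta\,\big(A(\nabla w_l)-A(\nabla w)\big)\cdot\nabla(w_l-w)\le C_\eta h.
\]
Here $h$ is arbitrary, and $|\{w-w_l\ge h\}\cap\supp\eta|\to0$. So the nonnegative integrand tends to $0$ in measure. By the strict monotonicity of $A$, $\nabla w_l\to\nabla w$ a.e.\ along a subsequence. Then $A(\nabla w_l)\to A(\nabla w)$ in $L^1_{\rm loc}$, and so $-\Dp w\le g$ in $\R^n$. Test functions of product form give the inequality in $\R^N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG} C.~A. Antonini, G. Ciraolo and M. Gatti, \emph{On the anisotropic critical $p$-Laplace equation: classification, decomposition, and stability results}, arXiv:2604.13758.

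\bibitem{ADS} S.~N. Antontsev, J.~I. D\'iaz and S. Shmarev, \emph{Energy methods for free boundary problems}, Birkh\"auser, Boston, 2002.

\bibitem{BGM} L. Boccardo, T. Gallou\"et and P. Marcellini, \emph{Anisotropic equations in $L^1$}, Differential Integral Equations \textbf{9} (1996).

\bibitem{BocMur} L. Boccardo and F. Murat, \emph{Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations}, Nonlinear Anal. \textbf{19} (1992).

\bibitem{BouBra} P. Bousquet and L. Brasco, \emph{Lipschitz regularity for orthotropic functionals with nonstandard growth conditions}, Rev. Mat. Iberoam. \textbf{36} (2020); arXiv:1810.03837.

\bibitem{CirVet} F.~C. C\^irstea and J. V\'etois, \emph{Fundamental solutions for anisotropic elliptic equations: existence and a priori estimates}, Comm. Partial Differential Equations \textbf{40} (2015).

\bibitem{DGV} E. DiBenedetto, U. Gianazza and V. Vespri, \emph{Remarks on local boundedness and local H\"older continuity of local weak solutions to anisotropic $p$-Laplacian type equations}, J. Elliptic Parabol. Equ. \textbf{2} (2016).

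\bibitem{DMV} F.~G. D\"uzg\"un, S. Mosconi and V. Vespri, \emph{Anisotropic Sobolev embeddings and the speed of propagation for parabolic equations}, arXiv:1808.05395.

\bibitem{ElHRak} A. El Hamidi and J.~M. Rakotoson, \emph{Extremal functions for the anisotropic Sobolev inequalities}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007).

\bibitem{FVV1} F. Feo, J.~L. V\'azquez and B. Volzone, \emph{Anisotropic $p$-Laplacian evolution of fast diffusion type}, arXiv:2105.03981.

\bibitem{FVV2} F. Feo, J.~L. V\'azquez and B. Volzone, \emph{Self-similar solutions and asymptotic behaviour for anisotropic diffusion in the mixed regime}, arXiv:2612.17226.

\bibitem{Kru} S.~N. Kruzhkov, \emph{First order quasilinear equations in several independent variables}, Math. USSR-Sb. \textbf{10} (1970).

\bibitem{Le} P. Le, \emph{Critical anisotropic $p$-Laplace equations without finite energy: classification and a Schoen-type Harnack inequality}, arXiv:2610.00337.

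\bibitem{Lie} G.~M. Lieberman, \emph{Gradient estimates for anisotropic elliptic equations}, Adv. Differential Equations \textbf{10} (2005).

\bibitem{Tro} M. Troisi, \emph{Teoremi di inclusione per spazi di Sobolev non isotropi}, Ricerche Mat. \textbf{18} (1969).

\bibitem{Vet} J. V\'etois, \emph{Decay estimates and a vanishing phenomenon for the solutions of critical anisotropic equations}, Adv. Math. \textbf{284} (2015); arXiv:1410.0634.

\bibitem{Vet3} J. V\'etois, \emph{A priori estimates and application to the symmetry of solutions for critical $p$-Laplace equations}, J. Differential Equations \textbf{260} (2016).

\end{thebibliography}

\end{document}
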